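\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{example}[Theorem]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Ks}{K^{\mathrm{s}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
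\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\oi}{\overline{\infty}}

\allowdisplaybreaks[4]

\title[MZV's with different function fields]{Multiple zeta values with varying function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all algebraic relations which link the multiple zeta values of different global function fields of characteristic $p$. The genus, the constant field and the place at infinity are arbitrary, and the values may be $\infty$-adic or $v$-adic. These relations are generated by multiplicative relations among periods of rank one Drinfeld modules, which in turn correspond to linear relations among the indicator functions of the absolute Galois groups of the fields. There are none for constant field extensions of one field, none for $v$-adic values, and none for four or fewer fields, but they do occur for five. This extends a theorem of Matsuzuki on the rings $\F_{p^l}[\theta]$, and solves the problem he proposed for the $v$-adic multiple zeta values of Chang and Mishiba.
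\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every global function field contains rings which can take the place of $\Z$, and each of them has its own multiple zeta values (MZV's for short). The most familiar one is $A_l:=\F_{p^l}[\theta]$. For an \textit{index} $\mathbf{s}=(s_1,\dots,s_k)$ of positive integers, Carlitz~\cite{Carlitz} (for $k=1$) and Thakur~\cite{ThakurBook} defined
\[
\zeta_{A_l}(\mathbf{s}):=\sum_{\substack{a_1,\dots,a_k\in A_l\text{ monic}\\ \deg a_1>\cdots>\deg a_k\geq0}}\frac{1}{a_1^{s_1}\cdots a_k^{s_k}}\in\F_{p^l}((1/\theta)).
\]
One calls $k$ the \textit{depth} and $s_1+\cdots+s_k$ the \textit{weight}.

Much is known when the ring is fixed. Chang~\cite{Chang} proved that the algebra of MZV's is graded by weight, and a basis of each graded piece is given in \cite{CCM23} and \cite{IKLNP}; see \cite{Lai} for polynomial generators. Chang and Mishiba~\cite{CM} introduced $v$-adic MZV's at the finite places $v$, and these satisfy all algebraic relations of their $\infty$-adic counterparts \cite{CCM22}. Tsui~\cite{Tsui} recently proved that the $v$-adic algebra is graded too (see that paper for earlier work of Chen and independent work of Adam and Estienne). Matsuzuki~\cite{Matsuzuki26} obtained algebraic independence results for $v$-adic Carlitz multiple polylogarithms at places of degree one.

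Different rings were compared by Denis~\cite{Denis98}, who showed that the Carlitz periods $\tilde\pi_{A_l}$, $l\geq1$, are algebraically independent. Chang, Papanikolas and Yu~\cite{CPY} added the zeta values of depth one. Matsuzuki~\cite[Theorem 1.1]{Matsuzuki} treated all depths: if $l_1,\dots,l_r$ are distinct and $I$ is a finite set of indices closed under taking consecutive subindices, then
\begin{equation}\label{EqMatsuzuki}
\trdeg\Kb\big(\tilde\pi_{A_{l_i}},\zeta_{A_{l_i}}(\mathbf{s})\mid i\leq r,\ \mathbf{s}\in I\big)
=\sum_{i=1}^r\trdeg\Kb\big(\tilde\pi_{A_{l_i}},\zeta_{A_{l_i}}(\mathbf{s})\mid\mathbf{s}\in I\big).
\end{equation}
Here $\Kb$ is an algebraic closure of $K:=\F_p(\theta)$, and transcendence degrees are over $\Kb$. In the same paper he proposed the corresponding problem for $v$-adic MZV's.

We let the whole ring vary, at an arbitrary place. Fix a nontrivial absolute value $|\cdot|$ on $\Kb$, and let $\mathbf{C}$ be the completion. By a \textit{global field} we mean an infinite, finitely generated subfield of $\Kb$. A \textit{base ring} $A$ is the ring of elements of a global field $F$ which are integral outside one place $\infty$ of $F$. Let $v$ be the place of $F$ induced by $|\cdot|$. We call $A$ \textit{discrete} if $v=\infty$, and \textit{bounded} otherwise.

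For each $A$, fix a uniformizer $t\in F$ at $\infty$. The \textit{sign} of $a\in F^\times$ is the residue class of $at^{-\ord_\infty a}$, and $a$ is \textit{monic} if its sign belongs to a fixed set of signs. Any choice will do; for a polynomial ring $\F_q[\vartheta]$ we take $t=1/\vartheta$ and the set $\{1\}$. Put
\begin{equation}\label{DefMZV}
S_{A,d}(s):=\sum_{\substack{a\in A\text{ monic}\\ \deg a=d,\ |a|\geq1}}\frac1{a^s},\qquad
\zeta_A(\mathbf{s}):=\sum_{d_1>\cdots>d_k\geq0}S_{A,d_1}(s_1)\cdots S_{A,d_k}(s_k).
\end{equation}
The series converges in $\mathbf{C}$ (see Lemma~\ref{LemmaWords}). If $A$ is discrete, the condition $|a|\geq1$ is vacuous, and these are Thakur's $\infty$-adic MZV's. If $A$ is bounded, it says that $a$ is prime to $v$, and these are $v$-adic MZV's in the sense of Goss and Thakur (cf.~\cite[\S5.10]{ThakurBook}).

A discrete ring has a \textit{period} $\tilde\pi_A\in\mathbf{C}^\times$. It is characterized up to $\Kb^\times$ by the property that the exponential function $x\prod_{0\neq a\in A}(1-x/(\tilde\pi_Aa))$ of the lattice $\tilde\pi_AA$ has coefficients in $\Kb$. For a polynomial ring $A=\F_q[\vartheta]$ we also consider the values
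\begin{equation}\label{DefLi}
\sum_{d_1>\cdots>d_k\geq0}\frac{x_1^{q^{d_1}}\cdots x_k^{q^{d_k}}}{\ell_{d_1}^{s_1}\cdots\ell_{d_k}^{s_k}},\qquad \ell_d:=\prod_{j=1}^d(\vartheta-\vartheta^{q^j}),\quad x_1,\dots,x_k\in\Kb,
\end{equation}
of Carlitz multiple polylogarithms. Here we require $|x_j|<|\vartheta|^{s_jq/(q-1)}$ for all $j$ if $A$ is discrete, and $|x_1|<1$ and $|x_j|\leq1$ for all $j$ if $A$ is bounded.

Let $\cZ_A\subset\mathbf{C}$ be the $\Kb$-algebra generated by all $\zeta_A(\mathbf{s})$, together with $\tilde\pi_A^{\pm1}$ if $A$ is discrete, and together with the values \eqref{DefLi} if $A$ is a polynomial ring. For a bounded polynomial ring, $\cZ_A$ contains the $v$-adic MZV's of Chang and Mishiba (see \S\ref{SSproof}).

The values attached to the ring $A^p$ are the $p$-th powers of those attached to $A$. To remove this repetition, let $\Ks\subset\Kb$ be the separable closure of $K$, and call $A$ \textit{normalized} if $\Ks$ is also the separable closure of $F$. Exactly one of the rings $A^{p^e}$, $e\in\Z$, is normalized. For normalized $A$, let
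\[
\mathbf{1}_A\colon\Aut(\Ks)\longrightarrow\{0,1\}\subset\Z
\]
be the indicator function of the subgroup $\Gal(\Ks/F)$. Our main result is as follows.

\begin{Theorem}\label{main}
Let $A_1,\dots,A_r$ be any distinct normalized base rings, let $J$ be the set of those $i$ for which $A_i$ is discrete, and put
\[
\cR:=\Big\{\mathbf{n}=(n_i)\in\Z^J\ \Big|\ \sum_{i\in J}n_i\mathbf{1}_{A_i}=0\Big\}.
\]
Then $c_{\mathbf{n}}:=\prod_{i\in J}\tilde\pi_{A_i}^{n_i}$ lies in $\Kb$ for every $\mathbf{n}\in\cR$. The kernel of the multiplication map
\[
\cZ_{A_1}\otimes_{\Kb}\cdots\otimes_{\Kb}\cZ_{A_r}\longrightarrow\mathbf{C}
\]
is generated by the elements $\prod_{i\in J}\Pi_i^{n_i}-c_{\mathbf{n}}$ with $\mathbf{n}\in\cR$, where $\Pi_i$ denotes $\tilde\pi_{A_i}$ placed in the $i$-th factor.
\end{Theorem}

\begin{Corollary}\label{CorTrdeg}
For each $i$, let $\mathcal{E}_i$ be a field generated over $\Kb$ by finitely many elements of $\cZ_{A_i}$, one of which is $\tilde\pi_{A_i}$ if $i\in J$. Then
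\[
\trdeg\,\mathcal{E}_1\cdots\mathcal{E}_r=\sum_{i=1}^r\trdeg\mathcal{E}_i-\operatorname{rank}\cR.
\]
Moreover, $\cR=0$ in each of the following cases:
\begin{enumerate}
\item the fraction fields of the discrete $A_i$ are constant field extensions of one global field;
\item at most four of the $A_i$ are discrete.
\end{enumerate}
\end{Corollary}

Case (1) contains \eqref{EqMatsuzuki} and extends it to every curve. The number four in case (2) is optimal, so the literal extension of \eqref{EqMatsuzuki} to all base rings is false (Example~\ref{ExampleFive}). When no ring is discrete, we obtain the solution of Matsuzuki's problem.

\begin{Corollary}\label{Corvadic}
Suppose that $|\theta|\leq1$. Let $\zeta_l(\mathbf{s})_v\in\mathbf{C}$ be the Chang--Mishiba MZV of $\F_{p^l}[\theta]$ at the finite place induced by $|\cdot|$. For distinct $l_1,\dots,l_r$ and any finite set $I$ of indices, we have
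\[
\trdeg\Kb\big(\zeta_{l_i}(\mathbf{s})_v\mid1\leq i\leq r,\ \mathbf{s}\in I\big)=\sum_{i=1}^r\trdeg\Kb\big(\zeta_{l_i}(\mathbf{s})_v\mid\mathbf{s}\in I\big).
\]
\end{Corollary}

Like \eqref{EqMatsuzuki}, these results reduce all relations to those inside the individual algebras $\cZ_A$. We do not determine the latter.

The proofs in \cite{CPY} and \cite{Matsuzuki} use pre-$t$-motives and rely on the fact that all the rings contain $\F_p[\theta]$. Our rings need not have a nonconstant element in common, so we use Mahler's method instead. Its application to Carlitz periods and logarithms goes back to Denis~\cite{Denis98,Denis06}; see also \cite{Pellarin} and \cite{Estienne}. According to \cite{Tsui}, Adam and Estienne have applied it to $v$-adic MZV's. The idea of separating unipotent radicals by the action of a torus comes from \cite{CPY} and \cite{Matsuzuki}. Linear relations among indicator functions of subgroups are familiar from the work of Kani and Rosen~\cite{KaniRosen} on Jacobians.

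Section~\ref{SPreliminaries} sets up a difference field of Puiseux series and recalls our two main tools: Fernandes' analogue of Nishioka's theorem, and Papanikolas' Galois groups. Section~\ref{SMain} begins with an example. In \S\ref{SSpower} we find the shape of the power sums of an arbitrary base ring, and in \S\ref{SSequations} we deduce difference equations for MZV's. The diagonal parts of their Galois groups are studied in \S\ref{SSdiagonal} and the unipotent parts in \S\ref{SSdecomposition}. The results above are proved in \S\ref{SSproof}.

\section{Preliminaries}\label{SPreliminaries}

For a base ring $A$, we keep the symbols $F$, $\infty$, $v$ and $t$. We write $\F_q$ for the constant field of $F$ and $\delta$ for the degree of $\infty$ over $\F_q$, so that $\deg a=-\delta\ord_\infty a$. ``For large $n$'' means for all sufficiently large integers $n$.

Since $[F:F^p]=p$, the separable closure of a finite extension of a global field $F$ is $(F^{\mathrm{s}})^{1/p^j}$ for some $j\geq0$. Applying this to $FK/F$ and $FK/K$, we get
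\begin{equation}\label{EqSep}
F^{\mathrm{s}}=(\Ks)^{p^e}\quad\text{for a unique }e\in\Z.
\end{equation}
This justifies the normalization made in the introduction.

\subsection{Puiseux series and rational sequences}\label{SSPuiseux}

Let $L$ be a global field whose constant field $\F_Q$ is also its residue field at $|\cdot|$. Any global field acquires this property after a finite extension of constants. Choose a uniformizer $\alpha\in L$ for $|\cdot|$ and a compatible system of roots $\alpha^{1/N}\in\Kb$.

Let $\mathbb{P}:=\bigcup_N\Kb((z^{1/N}))$, and let $\phi$ be the automorphism $u(z)\mapsto u(z^Q)$ of $\mathbb{P}$. Its fixed field is $\Kb$. We write $\ord u$ and $\lc u$ for the order and the leading coefficient of $u\in\mathbb{P}^\times$, and put $\ord0=+\infty$. Let $\mathbb{P}_c\subset\mathbb{P}$ be the subfield of series which have coefficients in a finite extension of $K$ and converge on a punctured disc around $0$.

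For $u=\sum_ju_jz^j\in\mathbb{P}_c$ and large $n$, put
\[
u[n]:=\sum_ju_j\alpha^{jQ^n}\in\mathbf{C}.
\]
This is compatible with sums and products, and $(\phi u)[n]=u[n+1]$. If $u\neq0$, then
\begin{equation}\label{EqAsymptotic}
u[n]=(\lc u)\,\alpha^{Q^n\ord u}\,(1+o(1))\qquad(n\to\infty).
\end{equation}
In particular $u[n]\neq0$ for large $n$, and if $u[n]$ converges, then its limit lies in $\Kb$.

Each $b\in L$ equals $\hat b(\alpha)$ for a unique $\hat b\in\F_Q((z))$, and we have $\phi\hat b=\hat b^Q$ and $\hat b[n]=b^{Q^n}$. Let $\cK_0\subset\mathbb{P}_c$ be the field generated by $\Kb$ and all $\hat b$. Since $\Kb$ and $\F_Q((z))$ are linearly disjoint over $\F_Q$, we have $\cK_0=\operatorname{Frac}(\Kb\otimes_{\F_Q}L)$. Thus $\cK_0$ is the function field of the curve $Y$ over $\Kb$ obtained by base change from the smooth projective model of $L$ over $\F_Q$. On $\cK_0$, the map $\phi$ is the pullback by the Frobenius endomorphism $\Fr\colon Y\to Y$ of degree $Q$.

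We call a point of $Y$ \textit{constant} if it is defined over a finite field. The other points are the $\F_Q$-embeddings $L\to\Kb$. For $u\in\cK_0$ and large $n$, the number $u[n]$ is the value of $u$ at the point $y_n\colon b\mapsto b^{Q^n}$. The points $y_n$ are pairwise distinct.

Put $\cK:=\bigcup_{j\geq0}\phi^{-j}\cK_0\subset\mathbb{P}_c$. As $\phi\cK_0=\cK_0^Q$, this is the perfect closure of $\cK_0$. A sequence is called \textit{rational} if it equals $R[n]$ for large $n$, for some $R\in\cK$. Such a sequence eventually takes values in $\Kb$, and the germs of rational sequences form a field.

\subsection{Mahler's method}\label{SSMahler}

The next theorem is stated in \cite{Fernandes} for the infinite place of a rational function field. It applies to our absolute value, which lies above the infinite place of $\F_p(\vartheta)$ for any $\vartheta\in\Kb$ with $|\vartheta|>1$.

\begin{Theorem}[Fernandes~\cite{Fernandes}]\label{ThmFernandes}
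Let $K'$ be a finite extension of $K$. Let $\mathbf{f}$ be a column vector of convergent power series over $K'$ such that $\mathbf{f}(z^Q)=B(z)\mathbf{f}(z)$ for an invertible matrix $B$ over $K'(z)$. Let $\beta\in\Kb$, $0<|\beta|<1$, be a point of convergence such that no $\beta^{Q^j}$, $j\geq0$, is a pole of $B$ or of $B^{-1}$. Then
\[
\trdeg_{\Kb}\Kb(\mathbf{f}(\beta))=\trdeg_{\Kb(z)}\Kb(z)(\mathbf{f}).
\]
\end{Theorem}

We call $u\in\mathbb{P}_c$ a \textit{Mahler series} if the $\phi^ju$, $j\geq0$, span a finite-dimensional space over $\Kb(z)$. Mahler series form a ring stable under $\phi$. This ring contains $\cK$, because each $\phi^{-j}\cK_0$ is finite over $\Kb(z)$ and stable under $\phi$. For the same reason, $u\in\mathbb{P}_c$ is a Mahler series if $\phi u-Ru$ is one for some $R\in\cK$.

\begin{Proposition}\label{PropSpecialization}
If Mahler series $u_1,\dots,u_k$ are algebraically independent over $\cK$, then $u_1[n],\dots,u_k[n]$ are algebraically independent over $\Kb$ for large $n$.
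\end{Proposition}

\begin{proof}
After replacing $z$ and $\alpha$ by their $N$-th roots, we may assume that the $u_i$ are Laurent series. Let $M$ be the $\Kb(z)$-span of all $\phi^ju_i$, $j\geq0$. It has a basis $\mathbf{f}$ consisting of power series in $\mathbb{P}_c$, and $\phi\mathbf{f}=B\mathbf{f}$ for a matrix $B$ over $\Kb(z)$. The elements $1,z,\dots,z^{Q-1}$ form a basis of both $\Kb(z)/\Kb(z^Q)$ and $\Kb((z))/\Kb((z^Q))$. Hence the entries of $\phi\mathbf{f}$, which are linearly independent over $\Kb(z^Q)$, remain so over $\Kb(z)$. Thus $B$ is invertible, and Theorem~\ref{ThmFernandes} applies to $\beta=\alpha^{Q^n}$ for large $n$.

Extend $u_1,\dots,u_k$ to a transcendence basis $\mathcal{B}\subset M$ of $\Kb(z)(M)$ over $\Kb(z)$. Each entry of $\mathbf{f}$ is a root of a nonzero polynomial over $\Kb[z,\mathcal{B}]$. By \eqref{EqAsymptotic}, this polynomial stays nonzero when evaluated at large $n$. So $\mathbf{f}[n]$ is algebraic over $\Kb(\mathcal{B}[n])$. Since $\Kb(\mathbf{f}[n])$ has transcendence degree $\#\mathcal{B}$, the family $\mathcal{B}[n]$ is algebraically independent.
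\end{proof}

\subsection{Papanikolas' Galois groups}\label{SSGalois}

The $v$-adic case requires solutions of equations $\phi x=\mu x$ with $\mu\in\Kb^\times$. Given multiplicatively independent $\mu_1,\dots,\mu_c\in\Kb^\times$, we take indeterminates $X_1,\dots,X_c$ and extend $\phi$ to
\begin{equation}\label{DefL}
\mathbb{L}:=\mathbb{P}(X_1,\dots,X_c),\qquad\phi X_j:=\mu_jX_j.
\end{equation}

\begin{Lemma}\label{LemmaConstants}
\begin{enumerate}
\item The fixed field of $\phi$ in $\mathbb{L}$ is $\Kb$.
\item Let $\Theta_1,\dots,\Theta_k\in\mathbb{L}^\times$ satisfy $\phi\Theta_i/\Theta_i\in\cK$. If they are algebraically dependent over $\cK$, then $\Theta^{\mathbf{n}}:=\prod_i\Theta_i^{n_i}$ lies in $\cK$ for some nonzero $\mathbf{n}\in\Z^k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Suppose that $a/b\neq0$ is fixed, where $a,b\in\mathbb{P}[X_1,\dots,X_c]$ are coprime. Then $\phi a=ua$ and $\phi b=ub$ for some $u\in\mathbb{P}^\times$. Comparing leading coefficients in $z$, we find $\mu^{\mathbf{j}}=\lc u$ for every monomial $X^{\mathbf{j}}$ which occurs in $a$ or $b$. So only one monomial occurs, and $a/b$ is a fixed element of $\mathbb{P}$.

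(2) Take a shortest nontrivial relation $\sum R_{\mathbf{n}}\Theta^{\mathbf{n}}=0$ with $R_{\mathbf{n}}\in\cK$, and divide it by one of its terms. Applying $\phi$ and subtracting gives a shorter relation, which must be trivial. Hence every term is fixed by $\phi$, and lies in $\Kb$ by (1).
\end{proof}

We call $\Psi\in\GL_N(\mathbb{L})$ \textit{fundamental} if $\phi(\Psi)\Psi^{-1}\in\GL_N(\cK)$. In this case we put
\[
\widetilde\Psi:=(\Psi\otimes1)^{-1}(1\otimes\Psi)\in\GL_N(\mathbb{L}\otimes_{\cK}\mathbb{L}),\qquad
\Gamma_\Psi:=\Spec\Kb[\widetilde\Psi,1/\det\widetilde\Psi].
\]
The map $\phi$ is an automorphism of both $\cK$ and $\mathbb{L}$ with fixed field $\Kb$, and $\mathbb{L}/\cK$ is separable because $\cK$ is perfect. Thus $(\Kb,\cK,\mathbb{L})$ is an admissible triple in the sense of \cite[\S4.1]{Papanikolas}, and the following theorem applies.

\begin{Theorem}[{\cite[Theorem 4.2.11]{Papanikolas}}]\label{ThmPapanikolas}
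If $\Psi$ is fundamental, then $\Gamma_\Psi$ is a closed subgroup scheme of $\GL_N$ over $\Kb$. The closed subscheme $\Spec\cK[\Psi,1/\det\Psi]$ of $\GL_N$ over $\cK$ is a torsor under $(\Gamma_\Psi)_{\cK}$, acting by right multiplication.
\end{Theorem}

The torsor is integral and $\cK$ is perfect. Hence $\Gamma_\Psi$ is smooth, and
\begin{equation}\label{EqDim}
\dim\Gamma_\Psi=\trdeg_{\cK}\cK(\Psi).
\end{equation}
We identify $\Gamma_\Psi$ with its group of $\Kb$-points. For a block diagonal fundamental matrix $\Psi\oplus\Psi'$, the definition gives $\Gamma_{\Psi\oplus\Psi'}\subset\Gamma_\Psi\times\Gamma_{\Psi'}$. Both projections are dominant homomorphisms, so they are surjective.

\section{Algebraic relations among MZV's with varying function fields}\label{SMain}

In this section we prove Theorem~\ref{main}. To each base ring we attach triangular difference equations whose diagonal entries are powers of a single element. The relations among these elements are found in Proposition~\ref{PropDiagonal}, and Theorem~\ref{ThmDecomposition} shows that there are no further relations between different rings.

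\subsection{An example with five rings}

We first exhibit a relation which can be checked by hand.

\begin{example}\label{ExampleFive}
Let $p=2$, $|\theta|>1$ and $\F_4=\{0,1,\omega,\omega^2\}$. Consider the additive polynomials
\[
P_1=x^2+x,\quad P_2=x^2+\omega x,\quad P_3=x^2+\omega^2x,\quad P_4=x,\quad P_5=x^4+x,
\]
which satisfy $P_1P_2P_3=P_4^2P_5$. The five rings $A_i:=\F_4[P_i(\theta)]$ are distinct, normalized and discrete. By Carlitz's product formula, $\tilde\pi_{A_i}$ is an algebraic multiple of
\[
\prod_{j\geq1}\big(1-P_i(\theta)^{1-4^j}\big)^{-1}=\prod_{j\geq1}\frac{P_i(\theta^{4^j})}{P_i(\theta^{4^j}-\theta)}.
\]
Also $\zeta_{A_i}(3)\in\Kb^\times\tilde\pi_{A_i}^3$ by \cite{Carlitz}. Therefore
\[
\frac{\zeta_{A_1}(3)\,\zeta_{A_2}(3)\,\zeta_{A_3}(3)}{\zeta_{A_4}(3)^2\,\zeta_{A_5}(3)}\in\Kb^\times.
\]

This agrees with Theorem~\ref{main}. The extension $\F_4(\theta)/\F_4(P_5(\theta))$ is Galois with group $(\Z/2)^2$, and its three intermediate fields are the fraction fields of $A_1$, $A_2$ and $A_3$. Hence
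\[
\mathbf{1}_{A_1}+\mathbf{1}_{A_2}+\mathbf{1}_{A_3}=2\cdot\mathbf{1}_{A_4}+\mathbf{1}_{A_5}.
\]
By Corollary~\ref{CorTrdeg}(2), applied to subfamilies, $\cR$ is generated by $(1,1,1,-2,-1)$. So one binomial accounts for all relations between the MZV's of these five rings, in all weights and depths. The same identity of indicator functions holds, for any $p$, for the five discrete rings attached to a Galois extension of $K$ with group $(\Z/2)^2$.
\end{example}

\subsection{Shtuka functions and power sums}\label{SSpower}

Let $A$ be a base ring. Let $X$ be the smooth projective curve over $\F_q$ with function field $F$, and let $\gamma$ be its genus. For a function, point or divisor on $X_{\Kb}$, the superscript $(j)$ denotes the twist by the $q^j$-th power map of $\Kb$. Let $\xi\in X(\Kb)$ be the point given by the inclusion $F\subset\Kb$, so that $a(\xi^{(j)})=a^{q^j}$ for $a\in F$. Let $\oi\in X(\Kb)$ be a point above $\infty$. Since $t$ is a separating element of $F$, the function $t-t(P)$ is a local parameter at each twist $P$ of $\xi$ or $\oi$. We use it to define the leading coefficient $\lc_P$.

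By Lang's theorem for the Jacobian of $X$, there are a divisor $V$ and a function $f$ on $X_{\Kb}$ with
\[
\dv f=V^{(1)}-V+\xi-\oi.
\]
This is a shtuka function as in \cite{ThakurShtuka}, except that we impose no condition on $V$. Put $f_{[j]}:=ff^{(1)}\cdots f^{(j-1)}$, so that
\begin{equation}\label{EqDivf}
\dv f_{[j]}=V^{(j)}-V+\sum_{i=0}^{j-1}\big(\xi^{(i)}-\oi^{(i)}\big).
\end{equation}
We scale $f$ so that $\lc_{\oi}f_{[\delta]}=1$.

Choose $L$ in \S\ref{SSPuiseux} so large that $f$, $\xi$, $\oi$ and all points of $V$ are defined over $L$. Write $Q=q^m$. Then $\delta$ and $\deg v$ divide $m$. Since $\oi^{(\delta)}=\oi$, we have
\begin{equation}\label{EqAtInfinity}
\ord_{\oi}f_{[nm]}=-nm/\delta,\qquad\lc_{\oi}f_{[nm]}=1.
\end{equation}

A point $P\in X(L)$ defines a morphism $P\colon Y\to X_{\Kb}$, which sends $y_n$ to $P^{(nm)}$. A function $\varphi\in L(X)^\times$ defines a rational function on the surface $X_{\Kb}\times Y$, whose restriction to $X_{\Kb}\times\{y_n\}$ is $\varphi^{(nm)}$. Its divisor on the surface is defined over a finite field, so $\{\xi^{(k)}\}\times Y$ is not a component of it. Hence
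\begin{equation}\label{EqRational}
n\longmapsto\varphi^{(nm)}(\xi^{(k)})\quad\text{is a nonzero rational sequence for each }k\geq0.
\end{equation}
Restriction to $\{\xi\}\times Y$ is the embedding of $L(X)=\operatorname{Frac}(F\otimes_{\F_q}L)$ into $\cK_0$ given by $a\otimes b\mapsto a\hat b$. Let $g\in\cK_0^\times$ be the restriction of $f_{[m]}$, and put
\[
\lambda:=\lc g\in\Kb^\times,\qquad h(n):=\lc_\xi f_{[nm]}\in\Kb^\times.
\]
As $f_{[(n+1)m]}=f_{[nm]}f_{[m]}^{(nm)}$, the order of $f_{[nm]}$ at $\xi$ is eventually constant, and
\begin{equation}\label{Eqh}
h(n+1)=g[n]\,h(n)\quad\text{for large }n.
\end{equation}

\begin{Lemma}\label{LemmaLambda}
The element $\lambda$ lies in $F\F_Q$, and its divisor is the pullback of
\[
\frac{m}{\deg v}\,v-\frac m\delta\,\infty.
\]
Thus $\lambda$ is a root of unity if $A$ is discrete, and $|\lambda|<1$ if $A$ is bounded.
\end{Lemma}

\begin{proof}
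Let $\mathcal{O}\subset L$ be the valuation ring of $|\cdot|$. The embedding above maps $L(X)$ into $F\F_Q((z))$, and $\ord$ induces the valuation along the special fibre of $X\times\Spec\mathcal{O}$. So $\lambda$ is the reduction of $\alpha^{-\ord g}f_{[m]}$, and its divisor is the reduction of the divisor \eqref{EqDivf} for $j=m$. The reductions of $V^{(m)}$ and $V$ agree, because $\mathcal{O}$ has residue field $\F_Q$. The point $\xi$ reduces to a point above $v$. This gives the formula.
\end{proof}

We now make these choices simultaneously for the rings $A_1,\dots,A_r$ of Theorem~\ref{main}, with a common field $L$, which may be required to contain any given finite subset of $\Kb$. Objects attached to $A_i$ carry the subscript $i$.

Replacing $L$ by $L\F_{Q^j}$ replaces $g_i$ by $g_i\,\phi(g_i)\cdots\phi^{j-1}(g_i)$, and hence $\lambda_i$ by $\lambda_i^j$. So we may and do assume that the group generated by $\lambda_1,\dots,\lambda_r$ is torsion-free. In particular, \textit{$\lambda_i=1$ if $A_i$ is discrete}. We use a basis $\mu_1,\dots,\mu_c$ of this group to define $\mathbb{L}$ by \eqref{DefL}.

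Let $A$ be one of the $A_i$. Write $g=\lambda z^{\ord g}g^*$ and put
\[
H:=z^{(\ord g)/(Q-1)}\prod_{j\geq0}\phi^j(g^*)^{-1}\in\mathbb{P}_c.
\]
Then $g=\lambda\,\phi H/H$, so $H^{\pm1}$ are Mahler series. By \eqref{Eqh}, there is $\varpi\in\mathbf{C}^\times$ such that
\begin{equation}\label{EqVarpi}
H[n]/h(n)=\varpi\lambda^{-n}\quad\text{for large }n.
\end{equation}
Finally, writing $\lambda=\mu_1^{j_1}\cdots\mu_c^{j_c}$, we put
\[
\Theta:=X_1^{j_1}\cdots X_c^{j_c}H\in\mathbb{L},\qquad\text{so that}\quad\phi\Theta=g\Theta.
\]
If $A$ is discrete, then $\Theta=H$. If $A$ is bounded, then $\Theta$ is transcendental over $\mathbb{P}$.

The next proposition replaces the interpolation formula of Anderson and Thakur~\cite{AT90} for polynomial rings. The link between shtuka functions, residues and zeta values goes back to Anderson and Thakur \cite{Anderson94,ThakurShtuka}; see \cite{GreenPapanikolas,LRT} for explicit results on particular curves.

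\begin{Proposition}\label{PropPowerSums}
\begin{enumerate}
\item Let $\mathfrak{a}$ be a nonzero ideal of $A$, let $\epsilon$ be a sign, and let $e\geq0$ and $s\geq1$. Let $\Sigma_n(s)$ be the sum of $a^{-s}$ over all $a\in\mathfrak{a}$ of degree $e+nm$ and sign $\epsilon$. Then $n\mapsto h(n)^s\,\Sigma_n(s)$ is a rational sequence.
\item If $A$ is discrete, then $\varpi\in\Kb^\times\tilde\pi_A$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The sums are empty unless $\delta\mid e$. By \eqref{Eqh}, we may increase $e$ by a multiple of $m$. So we assume that $D:=(e/\delta-1)\infty-\dv\mathfrak{a}$ has degree greater than $2\gamma-2$. Put
\[
D_n:=D+(nm/\delta)\infty,\qquad N:=\deg D+1-\gamma,\qquad N_n:=N+nm.
\]
By the Riemann--Roch theorem, the space
\[
W_n:=H^0(X,\mathcal{O}_X(D_n))=\{a\in\mathfrak{a}\mid\deg a<e+nm\}
\]
has dimension $N_n$ over $\F_q$, and $\Sigma_n(s)$ is a sum over one coset $a_n+W_n$. Put
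\[
E_n(x):=x\prod_{0\neq b\in W_n}(1-x/b).
\]

\textit{Step 1: a family of differentials.}
Let $B:=D-V-\sum_{i=0}^N\oi^{(i)}$. On $X_{\Kb}\times Y$, consider the sum of $B\times Y$ and the graphs of the points of $V^{(N+1)}$, counted with their multiplicities. On the generic fibre over $Y$, this divisor has degree $\gamma-2$. By the Riemann--Roch theorem over $\cK_0$, there is a nonzero differential $\eta$ on that fibre whose divisor is at least this one.

View $\eta$ as a rational relative differential on the surface. Its divisor contains only finitely many fibres over $Y$. Hence, for large $n$, it restricts on $X_{\Kb}\times\{y_n\}$ to a nonzero differential $\eta_n$ with
\[
\dv\eta_n\geq B+V^{(N_n+1)}.
\]
For fixed $P\in X(\Kb)$ and large $n$, no component of $\dv\eta$ other than $\{P\}\times Y$ passes through $(P,y_n)$. So the Laurent expansion of $\eta$ at $P$, whose coefficients lie in $\cK_0$, specializes to that of $\eta_n$. Thus \textit{each fixed Laurent coefficient of $\eta_n$ at $P$ is a rational sequence}. By \eqref{EqDivf}, the differential $\omega_n:=\eta_n/f_{[N_n+1]}$ satisfies
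\begin{equation}\label{EqDivOmega}
\dv\omega_n\geq D_n-\sum_{k=0}^{N_n}\xi^{(k)}.
\end{equation}

\textit{Step 2: the residue theorem.}
Put $r_{n,k}:=\Res_{\xi^{(k)}}\omega_n$. For $a\in\mathfrak{a}$, the residue theorem gives
\begin{equation}\label{EqResidue}
\sum_{k=0}^{N_n}r_{n,k}\,a^{q^k}=-\sum_{k=0}^{\delta-1}\Res_{\oi^{(k)}}(a\omega_n).
\end{equation}
The right-hand side vanishes for $a\in W_n$, which has $q^{N_n}$ elements. Therefore
\begin{equation}\label{EqEn}
\sum_{k=0}^{N_n}r_{n,k}\,x^{q^k}=r_{n,0}\,E_n(x).
\end{equation}
If $r_{n,0}$ were zero, all $r_{n,k}$ would vanish, and \eqref{EqDivOmega} would give $\dv\omega_n\geq D_n$. This is impossible, as $\deg D_n>2\gamma-2$. So $r_{n,0}\neq0$.

\textit{Step 3: the residues as sequences.}
Suppose that a function $\psi$ has order $o$ at $P$ and that $\psi\eta_n$ has at most a simple pole there. Then $\Res_P(\psi\eta_n)$ is the product of $\lc_P\psi$ and the Laurent coefficient of $\eta_n$ in degree $-1-o$. We apply this twice, using the identity
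\[
f_{[N_n+1]}=f_{[k]}\cdot f_{[nm]}^{(k)}\cdot\varphi^{(nm)},\qquad\varphi:=f_{[N+1]}/f_{[k]},
\]
for a fixed $k\geq0$.

By \eqref{EqRational}, the order of $f_{[N_n+1]}$ at $\xi^{(k)}$ is eventually constant, and its leading coefficient there is $h(n)^{q^k}$ times a nonzero rational sequence. Hence $h(n)^{q^k}r_{n,k}$ is a rational sequence.

At $\oi^{(k)}$, the function $\varphi^{(nm)}$ has constant order and leading coefficient $b^{Q^n}$ for some $b\in L^\times$. The function $a_n$ has order $-(e+nm)/\delta$ there, and its leading coefficient is determined by $\epsilon$. By \eqref{EqAtInfinity}, the quotient $a_n/f_{[N_n+1]}$ has constant order, and its leading coefficient is a rational sequence. Moreover, $a_n\omega_n$ has at most a simple pole at $\oi^{(k)}$. Hence the right-hand side of \eqref{EqResidue} for $a=a_n$ is a rational sequence.

\textit{Step 4: conclusion.}
By \eqref{EqResidue}, \eqref{EqEn} and Step 3, there are $C,C_0,C_1,\ldots\in\cK$ such that, for each $k$ and large $n$,
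\begin{equation}\label{EqCoefficients}
E_n(a_n)=C[n]\,h(n),\qquad(\text{coefficient of }x^{q^k}\text{ in }E_n)=C_k[n]\,h(n)^{1-q^k}.
\end{equation}
Here $C\neq0$, since $a_n\notin W_n$. As $E_n$ is additive and $E_n'=1$, we have
\[
\sum_{s\geq1}\Sigma_n(s)\,x^{s-1}=\sum_{b\in W_n}\frac1{a_n+b-x}=\frac1{E_n(a_n)-E_n(x)}.
\]
Replace $x$ by $h(n)x$ and multiply by $h(n)$. We find that $h(n)^s\Sigma_n(s)=R[n]$ for large $n$, where $R\in\cK$ is the coefficient of $x^{s-1}$ in $\big(C-\sum_kC_kx^{q^k}\big)^{-1}$. This proves (1).

For (2), take $\mathfrak{a}=A$ and recall that $\lambda=1$. The coefficient of $x^{q^k}$ in $E_n$ tends to the corresponding coefficient $\kappa_k$ of $x\prod_{0\neq a\in A}(1-x/a)$. By \eqref{EqVarpi} and \eqref{EqCoefficients},
\[
\kappa_k\,\varpi^{1-q^k}=\lim_{n\to\infty}\big(C_kH^{1-q^k}\big)[n].
\]
This limit lies in $\Kb$ by \eqref{EqAsymptotic}. The numbers $\kappa_k\varpi^{1-q^k}$ are the coefficients of the exponential function of $\varpi A$, so (2) follows.
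\end{proof}

\subsection{Constructions of difference equations}\label{SSequations}

We continue to write $A$ for one of the $A_i$. A \textit{term of weight $s\geq1$} is a map $u\colon\Z_{\geq0}\to\Kb$ such that $h(n)^su(n)=R[n]$ for large $n$, with $R\in\cK$. By \eqref{EqVarpi}, we then have
\begin{equation}\label{EqTerm}
u(n)=\varpi^s\lambda^{-sn}\rho[n]\quad\text{for large }n,\qquad\text{where }\rho:=RH^{-s}.
\end{equation}
We put $\ord u:=\ord\rho$. A product of terms is a term, and both weights and orders add. Since $|\lambda|\leq1$, Formula \eqref{EqAsymptotic} shows the following.
\begin{itemize}
\item[(a)] If $u(n)\to0$, then $\ord u>0$.
\item[(b)] If $A$ is bounded and $|u(n)|\leq1$ for all $n$, then $\ord u>0$.
\item[(c)] If $|u(n)|$ grows at most exponentially, then $\ord u\geq0$.
\end{itemize}
Conversely, a term of positive order decays doubly exponentially, and a term of order zero grows at most exponentially.

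\begin{definition}
A tuple $\mathbf{u}=(u_1,\dots,u_k)$ of terms is \textit{admissible} if $\ord u_1>0$ and $\ord u_j\geq0$ for all $j$, and if moreover all $\ord u_j$ are positive when $A$ is discrete. For such a tuple we have the convergent sum
\[
Z(\mathbf{u}):=\sum_{n_1>\cdots>n_k\geq0}u_1(n_1)\cdots u_k(n_k).
\]
\end{definition}

\begin{Lemma}\label{LemmaWords}
Each $\zeta_A(\mathbf{s})$ converges and is a finite sum of values $Z(\mathbf{u})$ with $\mathbf{u}$ admissible. The same holds for each value \eqref{DefLi} with $x_1,\dots,x_k\in L$.
\end{Lemma}

\begin{proof}
Both series have the form $\sum_{d_1>\cdots>d_k\geq0}b_1(d_1)\cdots b_k(d_k)$. We claim that, for any $0\leq e_1,\dots,e_k<m$, the sequences $n\mapsto b_j(e_j+nm)$ form an admissible tuple.

First let $b_j(d)=S_{A,d}(s_j)$. The sequences are terms by Proposition~\ref{PropPowerSums}, applied to $\mathfrak{a}=A$ and, in the bounded case, also to the prime ideal of $v$. Their orders are positive, by (a) in the discrete case and by (b) in the bounded case.

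Next let $b_j(d)=x_j^{q^d}\ell_d^{-s_j}$. The sequence $n\mapsto x_j^{q^{e_j+nm}}$ is rational. By Carlitz's formula (see \cite[\S5.9]{ThakurBook}), $1/\ell_d$ is the sum of $1/a$ over all monic $a$ of degree $d$. So the sequences are again terms. In the discrete case they all tend to $0$. In the bounded case $|\ell_d|^{-1}$ grows at most exponentially, because the polynomials $\vartheta-\vartheta^{q^i}$ are squarefree. Hence all $|b_j(d)|$ grow at most exponentially, and $b_1(d)\to0$. The claim follows from (a) and (c).

Now write $d_j=e_j+n_jm$. Split the series according to $(e_1,\dots,e_k)$ and according to which of the inequalities $n_1\geq\cdots\geq n_k$ are equalities. After multiplying together the terms with equal $n_j$, each nonempty part is $Z(\mathbf{u})$ for an admissible $\mathbf{u}$.
\end{proof}

The following matrices are modelled on those of Anderson and Thakur~\cite{AT09}.

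\begin{Proposition}\label{PropEquations}
Let $\mathbf{u}=(u_1,\dots,u_k)$ be admissible, with weights $s_1,\dots,s_k$. Put $w_0:=0$ and $w_b:=s_1+\cdots+s_b$. There are Mahler series $T_{a,b}$ $(0\leq a\leq b\leq k)$, with $T_{a,a}=1$, which have the following properties.
\begin{enumerate}
\item The lower triangular matrix $\Psi_{\mathbf{u}}$ with entry $T_{a,b}\Theta^{w_a}$ in row $b$ and column $a$ is fundamental.
\item For large $n$, the value $Z(\mathbf{u})$ is a $\Kb$-linear combination of the numbers $T_{0,0}[n],\dots,T_{0,k}[n]$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $R_b$ and $\rho_b$ be attached to $u_b$ as in \eqref{EqTerm}. Starting from $\tau_{a,a}=1$, we construct by induction on $b$ series $\tau_{a,b}\in\mathbb{P}_c$ of nonnegative order such that
\begin{equation}\label{EqTau}
\tau_{a,b}=\lambda^{w_a-w_b}\,\phi\tau_{a,b}+\rho_b\,\lambda^{w_a-w_{b-1}}\,\phi\tau_{a,b-1}\qquad(a<b).
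\end{equation}
This equation has the form $\tau=\beta\,\phi\tau+\psi_0+\psi_+$, with $\beta,\psi_0\in\Kb$ and $\ord\psi_+>0$. We take
\[
\tau=\frac{\psi_0}{1-\beta}+\sum_{j\geq0}\beta^j\phi^j\psi_+,
\]
omitting the first summand if $\psi_0=0$. This makes sense, because $\psi_0=0$ in the discrete case and $\beta\neq1$ in the bounded case. The sum converges on a small disc, on which the norms of the $\phi^j\psi_+$ decay doubly exponentially. By \eqref{EqTau}, the $\tau_{a,b}$ are Mahler series. Since $\ord\rho_1>0$, induction also gives $\ord\tau_{0,b}>0$ for $b\geq1$.

Put $T_{a,b}:=H^{w_b-w_a}\tau_{a,b}$. As $g=\lambda\,\phi H/H$, Equation \eqref{EqTau} becomes
\[
T_{a,b}=g^{w_a-w_b}\,\phi T_{a,b}+R_b\,g^{w_a-w_{b-1}}\,\phi T_{a,b-1}.
\]
Hence $\Psi_{\mathbf{u}}=\Phi\cdot\phi(\Psi_{\mathbf{u}})$, where $\Phi\in\GL_{k+1}(\cK)$ is the lower bidiagonal matrix with $\Phi_{b,b}=g^{-w_b}$ and $\Phi_{b,b-1}=R_bg^{-w_{b-1}}$. This proves (1).

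For (2), put $Z_0(n):=1$ and $Z_b(n):=\sum_{n_1>\cdots>n_b\geq n}u_1(n_1)\cdots u_b(n_b)$. For $b\geq1$ we have
\begin{equation}\label{EqTail}
Z_b(n)=Z_b(n+1)+u_b(n)\,Z_{b-1}(n+1),\qquad\lim_{n\to\infty}Z_b(n)=0.
\end{equation}
By \eqref{EqTerm}, \eqref{EqTau} and $\ord\tau_{0,b}>0$, the sequences
\[
h(n)^{-w_b}\,T_{0,b}[n]=\varpi^{w_b}\lambda^{-nw_b}\,\tau_{0,b}[n]
\]
also satisfy \eqref{EqTail} for large $n$. By induction on $b$, they agree with $Z_b(n)$ for large $n$. Finally, \eqref{EqTail} shows that the $\Kb$-span of $Z_0(n),\dots,Z_k(n)$ does not depend on $n$. So it contains $Z_k(0)=Z(\mathbf{u})$.
\end{proof}

\subsection{Relations among the diagonal entries}\label{SSdiagonal}

We now show how the function $\mathbf{1}_A$ can be read from the divisor of $g$ on $Y$.

Let $\sigma\in\Aut(\Ks)$, extended uniquely to $\Kb$. For $e\in\Z$, consider the embedding
\[
y_{\sigma,e}\colon L\longrightarrow\Kb,\qquad b\longmapsto\sigma(b)^{p^{-e}}.
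\]
It is the identity on $\F_Q$, and hence a point of $Y$, exactly for $e$ in one residue class modulo $\log_pQ$. These points form one infinite orbit of $\Fr$.

Every nonconstant point of $Y$ arises in this way. Indeed, an embedding $L\to\Kb$ extends to an automorphism of $\Kb$, and by \eqref{EqSep} this automorphism maps $\Ks$ onto $(\Ks)^{p^{-e}}$ for some $e$.

For a divisor $\Delta$ on $Y$ with rational coefficients, put
\[
\nu_\sigma(\Delta):=\sum_ep^{-e}\cdot(\text{multiplicity of }y_{\sigma,e}\text{ in }\Delta),
\]
where $e$ runs over the residue class above. Since $\Fr^*[y_{\sigma,e}]=Q\,[y_{\sigma,e+\log_pQ}]$, we have
\begin{equation}\label{EqNuInvariant}
\nu_\sigma(\Fr^*\Delta)=\nu_\sigma(\Delta).
\end{equation}

\begin{Lemma}\label{LemmaNu}
For all $i$ and $\sigma$, we have $\nu_\sigma(\dv g_i)=[L:L\cap\Ks]\cdot\mathbf{1}_{A_i}(\sigma)$.
\end{Lemma}

\begin{proof}
We drop the subscript $i$. The divisor of $f_{[m]}$ on $X_{\Kb}\times Y$ consists of the graphs of the points $P$ in \eqref{EqDivf}, with their multiplicities, and of fibres over constant points of $Y$. On $\{\xi\}\times Y$, the graph of $P$ cuts out the divisor $P^*[\xi]$, which is zero if the morphism $P$ is constant. Since $P^{(m)}=P\circ\Fr$, the contributions of $V^{(m)}$ and $V$ cancel by \eqref{EqNuInvariant}. Therefore
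\[
\nu_\sigma(\dv g)=\sum_{j=0}^{m-1}\nu_\sigma\big((\xi^{(j)})^*[\xi]\big).
\]

The morphism $\xi^{(j)}\colon Y\to X_{\Kb}$ is defined over a finite field. So its ramification index at a nonconstant point is its inseparable degree. As $A$ is normalized, this degree is $q^j[L:L\cap\Ks]$.

The morphism $\xi^{(j)}$ sends $y_{\sigma,e}$ to $\xi$ if and only if $\sigma(a)^{q^jp^{-e}}=a$ for all $a\in F$. Both $t$ and $\sigma(t)$ lie in $\Ks\setminus(\Ks)^p$. Hence this condition means that $p^e=q^j$ and that $\sigma$ is the identity on $F$. So the sum is zero if $\mathbf{1}_A(\sigma)=0$.

If $\mathbf{1}_A(\sigma)=1$, then $\sigma$ acts on $\F_Q$ as the $q^j$-th power for exactly one $j$ with $0\leq j<m$. Only this $j$ contributes, and its contribution is $q^{-j}\cdot q^j[L:L\cap\Ks]$.
\end{proof}

\begin{Proposition}\label{PropDiagonal}
For $\mathbf{n}\in\Z^r$, some positive power of $\Theta^{\mathbf{n}}=\prod_i\Theta_i^{n_i}$ lies in $\cK$ if and only if
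\begin{equation}\label{EqConditions}
\sum_in_i\mathbf{1}_{A_i}=0\qquad\text{and}\qquad\prod_i\lambda_i^{n_i}=1.
\end{equation}
Each $\Theta_i$ is transcendental over $\cK$, and any two of them are algebraically independent over $\cK$.
\end{Proposition}

\begin{proof}
Put $G:=\prod_ig_i^{n_i}$. If a positive power of $\Theta^{\mathbf{n}}$ lies in $\cK$, then $\psi:=\Theta^{M\mathbf{n}}$ lies in $\cK_0$ for some $M\geq1$, and $G^M=\phi\psi/\psi$. The first condition in \eqref{EqConditions} follows from \eqref{EqNuInvariant} and Lemma~\ref{LemmaNu}. The second follows on taking leading coefficients, because the $\lambda_i$ generate a torsion-free group.

Conversely, assume \eqref{EqConditions}. We claim that $\dv G=(\Fr^*-1)\Delta$ for a divisor $\Delta$ with rational coefficients. This can be checked on each orbit of $\Fr$ separately. On a finite orbit of length $k$, we have $(\Fr^*)^k=Q^k$, so $\Fr^*-1$ is invertible. The divisors supported on an infinite orbit form a free module of rank one over $\mathbb{Q}[\Fr^*,(\Fr^*)^{-1}]$. There the image of $\Fr^*-1$ has codimension one, so it is the kernel of the corresponding $\nu_\sigma$. Since $\nu_\sigma(\dv G)=0$ by Lemma~\ref{LemmaNu}, the claim follows.

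Taking degrees gives $(Q-1)\deg\Delta=0$. The endomorphism $\Fr^*-1$ of $\operatorname{Pic}^0(Y)$ is dual to the Lang isogeny $\Fr_*-1$, so its kernel is finite. Hence $M\Delta=\dv\psi$ for some $M\geq1$ and $\psi\in\cK_0^\times$. Then $G^M$ and $\phi\psi/\psi$ have the same divisor, and both have leading coefficient $1$. So they are equal, and $\Theta^{M\mathbf{n}}/\psi$ lies in $\Kb$ by Lemma~\ref{LemmaConstants}(1).

For the last assertion, by Lemma~\ref{LemmaConstants}(2) it suffices to show that \eqref{EqConditions} has no solution with exactly one or two nonzero coordinates. Evaluating the first condition at the identity gives $\sum_in_i=0$. This leaves only the case of two coordinates $n_i=-n_j\neq0$. Then $\mathbf{1}_{A_i}=\mathbf{1}_{A_j}$ and $\lambda_i=\lambda_j$. The first equality gives $F_i=F_j$ by Galois theory. The second then gives $\infty_i=\infty_j$ by Lemma~\ref{LemmaLambda}. Thus $A_i=A_j$, contrary to our assumption.
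\end{proof}

\subsection{Direct product decomposition of the unipotent part}\label{SSdecomposition}

\begin{definition}
A fundamental matrix is \textit{of type $\Theta_i$} if it is the direct sum of the $1\times1$ matrix $(\Theta_i)$ and finitely many lower triangular blocks, the diagonal entries of each block being powers of $\Theta_i$ with pairwise distinct exponents.
\end{definition}

For each $i$, let $\Psi_i$ be of type $\Theta_i$, and put $\Gamma_i:=\Gamma_{\Psi_i}$. Let $\chi_i\colon\Gamma_i\to\Gamma_{(\Theta_i)}=\mathbb{G}_m$ be the surjection given by the first entry. The matrix $\widetilde\Psi_i$ has the same shape as $\Psi_i$, with $\Theta_i^{-1}\otimes\Theta_i$ in place of $\Theta_i$. Hence so does every $x\in\Gamma_i$, with $\chi_i(x)$ in place of $\Theta_i$. In particular, $U_i:=\ker\chi_i$ is the set of unipotent elements of $\Gamma_i$.

\begin{Lemma}\label{LemmaOneRing}
\begin{enumerate}
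\item If $\mathbf{S}\subset\Gamma_i$ is a torus on which $\chi_i$ is nontrivial, then no element of $U_i\setminus\{1\}$ centralizes $\mathbf{S}$.
\item The group $\Gamma_i$ is connected, and $\cK[\Psi_i,\Theta_i^{-1}]$ is a polynomial ring over $\cK[\Theta_i^{\pm1}]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Choose $x\in\mathbf{S}$ such that $\chi_i(x)\in\Kb^\times$ is not a root of unity. Each block of $x$ has distinct eigenvalues. So every element of $\Gamma_i$ which commutes with $x$ is semisimple.

(2) Let $\mathbf{S}$ be a maximal torus of the identity component $\Gamma_i^\circ$. Then $\chi_i(\mathbf{S})=\mathbb{G}_m$. The weights of $\mathbf{S}$ in its given faithful representation are powers of $\chi_i$, so $\chi_i\colon\mathbf{S}\to\mathbb{G}_m$ is an isomorphism. It follows that an element of $\Gamma_i$ which normalizes $\mathbf{S}$ centralizes it. After multiplication by an element of $\mathbf{S}$, such an element lies in $U_i$, and hence is trivial by (1). So $\mathbf{S}$ is its own normalizer in $\Gamma_i$. Since the maximal tori of $\Gamma_i^\circ$ are conjugate, we get $\Gamma_i=\Gamma_i^\circ\mathbf{S}=\Gamma_i^\circ$.

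Thus $\Gamma_i$ is a smooth connected solvable group over $\Kb$, and $\Gamma_i=U_i\rtimes\mathbf{S}$, where the variety $U_i$ is an affine space. The group $\Gamma_i$ is an iterated extension of copies of $\mathbb{G}_a$ and $\mathbb{G}_m$. So the torsor $\Spec\cK[\Psi_i,\Theta_i^{-1}]$ of Theorem~\ref{ThmPapanikolas} has a $\cK$-point. Translation by this point identifies the torsor with $(\Gamma_i)_{\cK}$, and identifies the function $\Theta_i$ with a multiple of $\chi_i$ by an element of $\cK^\times$.
\end{proof}

In \cite{Matsuzuki}, the diagonal parts for the different constant fields are jointly independent. This fails in Example~\ref{ExampleFive}. The following argument needs only their pairwise independence.

\begin{Theorem}\label{ThmDecomposition}
The group $\Gamma:=\Gamma_{\Psi_1\oplus\cdots\oplus\Psi_r}$ contains $U_1\times\cdots\times U_r$. Consequently, if $\cT_i\subset\cK(\Psi_i)$ is algebraically independent over $\cK(\Theta_i)$ for each $i$, then the family $\cT_1\sqcup\cdots\sqcup\cT_r$ is algebraically independent over $\cK(\Theta_1,\dots,\Theta_r)$.
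\end{Theorem}

\begin{proof}
We use two facts about a surjective homomorphism of connected linear algebraic groups \cite[11.14 and its Corollary 2]{Borel}. It maps maximal tori onto maximal tori, and it maps the centralizer of a torus onto the centralizer of the image of that torus.

Let $\mathbf{T}$ be a maximal torus of $\Gamma^\circ$. Fix $i$, and let $\mathbf{S}$ be the largest subtorus of $\mathbf{T}$ on which $\chi_i$ is trivial. For $j\neq i$, Proposition~\ref{PropDiagonal} and \eqref{EqDim} give $\Gamma_{(\Theta_i)\oplus(\Theta_j)}=\mathbb{G}_m^2$. Hence $(\chi_i,\chi_j)$ maps $\mathbf{T}$ onto $\mathbb{G}_m^2$, and $\chi_j$ is nontrivial on $\mathbf{S}$.

The image of $\mathbf{S}$ in $\Gamma_i$ is a torus contained in $U_i$, so it is trivial. Therefore the centralizer of $\mathbf{S}$ in $\Gamma^\circ$ maps onto $\Gamma_i$. Lift a given $u\in U_i$ to an element $x$ of this centralizer. By the Jordan decomposition, we may take $x$ to be unipotent. For $j\neq i$, the $j$-th component of $x$ lies in $U_j$ and centralizes the image of $\mathbf{S}$ in $\Gamma_j$. It is trivial by Lemma~\ref{LemmaOneRing}(1). Thus $(1,\dots,u,\dots,1)\in\Gamma$, which proves the first assertion.

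The kernel of the surjection $\Gamma\to\Gamma_{(\Theta_1)\oplus\cdots\oplus(\Theta_r)}$ is therefore $U_1\times\cdots\times U_r$. By \eqref{EqDim},
\[
\trdeg_{\cK(\Theta_1,\dots,\Theta_r)}\cK(\Psi_1,\dots,\Psi_r)=\sum_{i=1}^r\dim U_i=\sum_{i=1}^r\trdeg_{\cK(\Theta_i)}\cK(\Psi_i).
\]
The second assertion follows on extending each $\cT_i$ to a transcendence basis of $\cK(\Psi_i)$ over $\cK(\Theta_i)$.
\end{proof}

\subsection{Proof of Theorem \ref{main} and its consequences}\label{SSproof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\tilde\pi_i:=\tilde\pi_{A_i}$ for $i\in J$. For each $i$, let $B_i\subset\cZ_{A_i}$ be any finitely generated $\Kb$-subalgebra, containing $\tilde\pi_i^{\pm1}$ if $i\in J$. It suffices to prove the theorem with the $B_i$ in place of the $\cZ_{A_i}$. Choose $L$ so that it contains the finitely many arguments of polylogarithms which are involved.

By Lemma~\ref{LemmaWords}, $B_i$ lies in the algebra generated by finitely many values $Z(\mathbf{u})$, together with $\tilde\pi_i^{\pm1}$ if $i\in J$. Let $\Psi_i$ be the direct sum of $(\Theta_i)$ and the corresponding matrices $\Psi_{\mathbf{u}}$ of Proposition~\ref{PropEquations}. It is of type $\Theta_i$.

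\textit{Step 1: independent series.}
For $i\in J$, we have $\Theta_i=H_i$, and $\cK[\Psi_i,\Theta_i^{-1}]$ consists of Mahler series. By Lemma~\ref{LemmaOneRing}, this ring has a system $\cT_i$ of polynomial generators over $\cK[H_i^{\pm1}]$.

For $i\notin J$, let $\cT_i$ be a maximal subset of the series $T_{a,b}$ occurring in $\Psi_i$ which is algebraically independent over $\cK$. It stays independent over $\cK(\Theta_i)$, because $\Theta_i$ is transcendental over $\mathbb{P}$.

As $\Z^J/\cR$ is torsion-free, we can write $\Z^J=\cR\oplus\cR'$. Let $\mathcal{N}$ be a basis of $\cR'$. By Proposition~\ref{PropDiagonal} and Lemma~\ref{LemmaConstants}(2), the monomials $H^{\mathbf{n}}=\prod_{i\in J}H_i^{n_i}$, $\mathbf{n}\in\mathcal{N}$, are algebraically independent over $\cK$. By Theorem~\ref{ThmDecomposition}, these monomials and the members of $\cT_1,\dots,\cT_r$ together form an algebraically independent family of Mahler series.

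\textit{Step 2: specialization.}
Fix a large $n$, and let $\mathbf{t}_i:=\cT_i[n]$. For $i\in J$, we have $H_i[n]\in\Kb^\times\tilde\pi_i$ by \eqref{EqVarpi} and Proposition~\ref{PropPowerSums}(2). If $\mathbf{n}\in\cR$, then a positive power of $H^{\mathbf{n}}$ lies in $\cK$ by Proposition~\ref{PropDiagonal}, so $c_{\mathbf{n}}\in\Kb$.

By Proposition~\ref{PropSpecialization}, each $\tilde\pi_i$ is transcendental, and the numbers $\tilde\pi^{\mathbf{n}}$ ($\mathbf{n}\in\mathcal{N}$) together with $\mathbf{t}_1,\dots,\mathbf{t}_r$ are algebraically independent over $\Kb$. Put
\[
\cP_i:=\Kb[\tilde\pi_i^{\pm1}]\quad(i\in J),\qquad\cP:=\Kb[\tilde\pi_i^{\pm1}\mid i\in J].
\]
Then $\bigotimes_{i\in J}\cP_i$ is the group algebra of $\Z^J$. Its quotient by the binomials of the theorem is the group algebra of $\cR'$, which maps isomorphically onto $\cP$. Moreover, the family $\mathbf{t}_1,\dots,\mathbf{t}_r$ is algebraically independent over $\cP$.

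For $i\in J$, each $T_{0,b}$ is a polynomial in $H_i^{\pm1}$ and $\cT_i$ over $\cK$. For $i\notin J$, it is a root of a nonzero polynomial over $\cK[\cT_i]$, which stays nonzero on evaluation at large $n$. So Proposition~\ref{PropEquations}(2) shows that
\begin{equation}\label{EqContained}
B_i\subset\cP_i[\mathbf{t}_i]\quad(i\in J),\qquad B_i\text{ is algebraic over }\Kb(\mathbf{t}_i)\quad(i\notin J).
\end{equation}

\textit{Step 3: the kernel.}
For $i\in J$, the modules $\cP$ and $B_i$ are torsion-free, and hence flat, over the principal ideal domain $\cP_i$. Therefore $\cP\otimes_{\cP_i}B_i\to\cP[\mathbf{t}_i]$ is an injection of flat $\cP$-modules. The tensor product over $\cP$ of these injections is again injective. Its source is the quotient $B$ of $\bigotimes_{i\in J}B_i$ by the binomials, and its target is the polynomial ring $\cP[\mathbf{t}_i\mid i\in J]\subset\mathbf{C}$. Thus $B$ embeds in $\mathbf{C}$.

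By Step 2 and \eqref{EqContained}, the fraction fields of $B$ and of the $B_i$ with $i\notin J$ form an algebraically independent family of extensions of $\Kb$. Since $\Kb$ is algebraically closed, they are linearly disjoint. Hence $B\otimes\bigotimes_{i\notin J}B_i\to\mathbf{C}$ is injective, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorTrdeg}]
Choose a transcendence basis of $\mathcal{E}_i$ among its given generators, containing $\tilde\pi_i$ if $i\in J$. Let $B_i$ be the algebra it generates, with $\tilde\pi_i$ inverted if $i\in J$. The proof above applies to these $B_i$. It shows that the image of $\bigotimes_iB_i$ in $\mathbf{C}$ is a polynomial ring over $\cP$ in $\sum_i\trdeg\mathcal{E}_i-\#J$ variables. Since $\cP$ has transcendence degree $\#J-\operatorname{rank}\cR$, the formula follows.

Now suppose that $0\neq\mathbf{n}\in\cR$, and consider only those $i$ with $n_i\neq0$. A discrete ring is determined by its fraction field. So the fields $F_i$ are distinct, and so are the groups $G_i:=\Gal(\Ks/F_i)$.

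In case (1), write $F_i=F_0\F_{q^{l_i}}$, where $\F_q$ is the constant field of $F_0$, and choose $i$ with $l_i$ minimal. Take $\sigma\in\Gal(\Ks/F_0)$ which acts on $\overline{\F}_q$ as the $q^{l_i}$-th power. It lies in $G_j$ only if $l_j\mid l_i$, that is, only for $j=i$. Evaluating the relation at $\sigma$ gives $n_i=0$, a contradiction.

In case (2), choose $i$ with $G_i$ maximal for inclusion. The relation forces each element of $G_i$ to lie in another $G_j$. Thus $G_i$ is the union of at most three proper subgroups $G_i\cap G_j$. No group is the union of two proper subgroups. So there are exactly three, and each contains an element outside the other two. Evaluating at these elements gives $n_j=-n_i$ for all three $j$. Evaluating at the identity then gives $-2n_i=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Corvadic}]
Let $A$ be a bounded polynomial ring. Chang, Chen and Mishiba proved that every $v$-adic MZV of $A$ in the sense of \cite{CM} is a $\Kb$-linear combination of $1$ and values of Carlitz multiple star polylogarithms at algebraic points with $|x_1|<1$ and $|x_j|\leq1$. This is the statement $\overline{\cZ}_v\subset\overline{\mathcal{L}}_v^{\mathrm{Def}}=\overline{\mathcal{L}}_v^{\mathrm{Conv}}$ of \cite[\S1.3]{CCM22}. The star series is \eqref{DefLi} with the inequalities $d_1\geq\cdots\geq d_k$. Grouping equal $d_j$ expresses it as a finite sum of values \eqref{DefLi}. Hence these MZV's lie in $\cZ_A$.

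The rings $\F_{p^{l_i}}[\theta]$ are distinct, normalized and bounded. So Corollary~\ref{CorTrdeg} applies with $J=\emptyset$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anderson94} G.~W. Anderson, \textit{Rank one elliptic $A$-modules and $A$-harmonic series}, Duke Math. J. \textbf{73} (1994), 491--542.

\bibitem{AT90} G.~W. Anderson and D.~S. Thakur, \textit{Tensor powers of the Carlitz module and zeta values}, Ann. of Math. (2) \textbf{132} (1990), 159--191.

\bibitem{AT09} G.~W. Anderson and D.~S. Thakur, \textit{Multizeta values for $\F_q[t]$, their period interpretation, and relations between them}, Int. Math. Res. Not. IMRN (2009), 2038--2055.

\bibitem{Borel} A.~Borel, \textit{Linear algebraic groups}, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem{Carlitz} L.~Carlitz, \textit{On certain functions connected with polynomials in a Galois field}, Duke Math. J. \textbf{1} (1935), 137--168.

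\bibitem{Chang} C.-Y. Chang, \textit{Linear independence of monomials of multizeta values in positive characteristic}, Compos. Math. \textbf{150} (2014), 1789--1808.

\bibitem{CCM22} C.-Y. Chang, Y.-T. Chen and Y.~Mishiba, \textit{Algebra structure of multiple zeta values in positive characteristic}, Camb. J. Math. \textbf{10} (2022), 743--783; arXiv:2007.08264.

\bibitem{CCM23} C.-Y. Chang, Y.-T. Chen and Y.~Mishiba, \textit{On Thakur's basis conjecture for multiple zeta values in positive characteristic}, Forum Math. Pi \textbf{11} (2023), e26.

\bibitem{CM} C.-Y. Chang and Y.~Mishiba, \textit{On a conjecture of Furusho over function fields}, Invent. Math. \textbf{223} (2021), 49--102.

\bibitem{CPY} C.-Y. Chang, M.~A. Papanikolas and J.~Yu, \textit{Frobenius difference equations and algebraic independence of zeta values in positive equal characteristic}, Algebra Number Theory \textbf{5} (2011), 111--129.

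\bibitem{Denis98} L.~Denis, \textit{Ind\'ependance alg\'ebrique de diff\'erents $\pi$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{327} (1998), 711--714.

\bibitem{Denis06} L.~Denis, \textit{Ind\'ependance alg\'ebrique de logarithmes en caract\'eristique $p$}, Bull. Austral. Math. Soc. \textbf{74} (2006), 461--470.

\bibitem{Estienne} G.~Estienne, \textit{Mahler's method and Carlitz logarithm}, arXiv:2603.18832.

\bibitem{Fernandes} G.~Fernandes, \textit{M\'ethode de Mahler en caract\'eristique non nulle: un analogue du th\'eor\`eme de Ku.~Nishioka}, Ann. Inst. Fourier \textbf{68} (2018), 2553--2580; arXiv:1707.08033.

\bibitem{GreenPapanikolas} N.~Green and M.~A. Papanikolas, \textit{Special $L$-values and shtuka functions for Drinfeld modules on elliptic curves}, Res. Math. Sci. \textbf{5} (2018), Paper No.~4.

\bibitem{IKLNP} B.-H. Im, H.~Kim, K.~N. Le, T.~Ngo Dac and L.~H. Pham, \textit{Zagier--Hoffman's conjectures in positive characteristic}, Forum Math. Pi \textbf{12} (2024), e18.

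\bibitem{KaniRosen} E.~Kani and M.~Rosen, \textit{Idempotent relations and factors of Jacobians}, Math. Ann. \textbf{284} (1989), 307--327.

\bibitem{Lai} L.~Lai, \textit{A polynomial basis for the multizeta algebra in positive characteristic}, arXiv:2609.24773.

\bibitem{LRT} J.~A. Lara Rodr\'iguez and D.~S. Thakur, \textit{Zeta-like multizeta values for higher genus curves}, arXiv:2003.12910.

\bibitem{Matsuzuki} D.~Matsuzuki, \textit{Multiple zeta values with varying constant fields}, arXiv:2407.00403.

\bibitem{Matsuzuki26} D.~Matsuzuki, \textit{Algebraic independence of $v$-adic Carlitz multiple polylogarithms via period interpretations}, arXiv:2611.25267.

\bibitem{Papanikolas} M.~A. Papanikolas, \textit{Tannakian duality for Anderson--Drinfeld motives and algebraic independence of Carlitz logarithms}, Invent. Math. \textbf{171} (2008), 123--174.

\bibitem{Pellarin} F.~Pellarin, \textit{An introduction to Mahler's method for transcendence and algebraic independence}, arXiv:1005.1216.

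\bibitem{ThakurShtuka} D.~S. Thakur, \textit{Shtukas and Jacobi sums}, Invent. Math. \textbf{111} (1993), 557--570.

\bibitem{ThakurBook} D.~S. Thakur, \textit{Function field arithmetic}, World Scientific, 2004.

\bibitem{Tsui} H.-C. Tsui, \textit{Graded structures of $v$-adic Carlitz multiple polylogarithms and $v$-adic multiple zeta values}, arXiv:2610.25063.

\end{thebibliography}

\end{document}
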